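\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Sob}{W_0^{1,2}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Krej}{Krej\v{c}i\v{r}\'{\i}k}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title{\textbf{\Large A short proof of the Hardy inequality \\
in ruled strips of arbitrary width}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of \Krej's Hardy inequality for the Dirichlet
Laplacian in a strip about a geodesic on a ruled surface. It consists in
completing one square in each variable. The constant is obtained in closed
form, and the original restriction on the width of the strip turns out to be
unnecessary. The stability of the spectrum under mild bending follows in the
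same generality.
\end{abstract}

\section{Introduction}

The bottom of the Dirichlet spectrum of an infinite strip is sensitive to
curvature. A local bend of a planar strip creates eigenvalues below the
threshold~$E_1$ of the straight one~\cite{ES}, and positive curvature of an
ambient surface acts in the same direction~\cite{K1}. Negative curvature has the
opposite effect. \Krej~\cite[Thm.~1]{K} proved that, in a non-flat strip about
a geodesic on a ruled surface, the Laplacian exceeds~$E_1$ by a positive weight
with inverse-square decay. His theorem requires $a\|\sigma\|_\infty<\sqrt{2}$,
where~$a$ is the half-width and~$\sigma$ is the rate at which the rulings twist.

The proof in~\cite{K} starts from the lowest eigenvalue of the cross-section,
regarded as a function on the geodesic. A change of the unknown function and the
Poincar\'e inequality reduce its study to the sign of an effective potential.
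This is where the restriction on the width arises. The outcome is a local Hardy
inequality. It is made global by combining it with a second lemma, which is
derived from the classical Hardy inequality by a cut-off.

The scheme was carried over to other negatively curved surfaces by Kolb and
\Krej~\cite[Sec.~7.2]{KK}, and to ruled strips in higher dimensions by \Krej\ and
Zahradov\'a \cite[Sec.~5]{KZ}. Both works restrict the width in terms of the
curvature. The passage from a local inequality to a global one is also the usual
route for twisted tubes; see \cite{EKK,KZu} and the recent account
\cite[Thms.~8.9 and~8.10]{K26}.

In this note we keep the division of the energy into a transverse and a
longitudinal part, but bound each of them by completing an explicit square. What
remains is a pointwise inequality between elementary functions. There is no
auxiliary eigenvalue problem, no change of the unknown function and no cut-off.
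Neither the Poincar\'e inequality nor the classical Hardy inequality is invoked.
The argument also gives more than \cite[Thm.~1]{K}: the width is arbitrary, and
the constant involves~$\sigma$ only through its values on one short interval. We
are not aware of an earlier proof without a restriction on the width.

Completing a square is, of course, a classical way to obtain such bounds. We
refer to \cite[Chap.~VII]{HLP} for one-dimensional inequalities, and to
Barta~\cite{Barta} and Hersch~\cite{Hersch} for eigenvalue estimates. Our
longitudinal square is a truncation of the one in the textbook proof of Hardy's
inequality. The transverse one amounts to a comparison with a cosine multiplied
by a Gaussian. A related comparison function, a cosine multiplied by an
exponential, is used by Ballmann and Polymerakis \cite[Prop.~5.1]{BP} in tubes
about geodesics. They need a positive lower bound on the mean curvature of the
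distance tubes, which is unavailable in dimension two. The Gaussian suits a lower
bound that vanishes linearly on the geodesic.

Section~\ref{Sec.Pre} fixes the notation. The Hardy inequality,
Theorem~\ref{Thm.Hardy}, is stated and proved in Section~\ref{Sec.geodesic}. In
Section~\ref{Sec.curved} we deduce the stability results of~\cite{K}, again
without the condition $a\|\sigma\|_\infty<\sqrt{2}$.

\section{Preliminaries}\label{Sec.Pre}

Let $a>0$, $S:=\Real\times(-a,a)$ and $E_1:=\pi^2/(2a)^2$. Throughout, $k$
and~$\sigma$ are bounded continuous real functions on~$\Real$ with
$a\|k\|_\infty<1$. The \emph{ruled strip}~$\Omega$ is~$S$ equipped with the
metric $h^2ds^2+dt^2$, where
$$
  h(s,t):=\sqrt{[1-t\,k(s)]^2+t^2\sigma(s)^2}\,.
$$
This covers the surfaces
$\Gamma(s)+t\,[N(s)\cos\theta(s)-B(s)\sin\theta(s)]$ of~\cite{K}, built on a
unit-speed curve~$\Gamma$ with normal~$N$, binormal~$B$, curvature~$\kappa$ and
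torsion~$\tau$. For them $k=\kappa\cos\theta$ and $\sigma=\tau-\dot\theta$. The
function~$k$ is the geodesic curvature of the curve $t=0$, and the Gauss
curvature of~$\Omega$ equals $-\sigma^2h^{-4}$.

The Dirichlet Laplacian $-\Delta_D^\Omega$ is the self-adjoint operator in
$\Hil:=L^2(S,h\,ds\,dt)$ with the quadratic form
$$
  Q[\psi]:=\int_S\big(h^{-1}|\partial_s\psi|^2+h\,|\partial_t\psi|^2\big)\,ds\,dt\,,
  \qquad \psi\in\Sob(S)\,.
$$
Since $h$ and~$h^{-1}$ are bounded, both sides of the inequalities in
Theorems~\ref{Thm.Hardy} and~\ref{Thm.stability} are continuous on $\Sob(S)$. In
their proofs we may therefore take $\psi\in C_0^\infty(S)$.

\section{Geodesic strips}\label{Sec.geodesic}

When $k=0$, we write $h_0$, $\Hil_0$ and~$Q_0$ for $h$, $\Hil$ and~$Q$. Thus
$h_0=\sqrt{1+t^2\sigma^2}$. The effect of the Gauss curvature will be measured by
\begin{equation}\label{mu}
  \mu(s):=\frac{\sigma(s)^2}{2\,[1+a^2\sigma(s)^2]}\,,
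  \qquad 0\leq\mu<\frac{1}{2a^2}\,.
\end{equation}

\begin{Theorem}\label{Thm.Hardy}
Let $a>0$ be arbitrary, let $\sigma(s_0)\neq0$, and put
$\rho(s):=\sqrt{1+(s-s_0)^2}$. Then there is $c>0$ such that
\begin{equation}\label{Hardy}
  Q_0[\psi]-E_1\|\psi\|_{\Hil_0}^2\ \geq\ c\,\|\rho^{-1}\psi\|_{\Hil_0}^2
  \qquad\mbox{for all } \psi\in\Sob(S)\,.
\end{equation}
If $b\in(0,1]$ is so small that $\sigma$ has no zero in $I:=[s_0-b,s_0+b]$, one
can take
\begin{equation}\label{constant}
  c=\delta(1-\delta)\,,\qquad
  \delta:=\tfrac12\min\big\{1,\ b^2\min_I\mu\big\}\,.
\end{equation}
\end{Theorem}

The only tool is the following inequality. Let $p$ be a positive continuous
function and $F$ a real locally Lipschitz function on an open interval~$J$. Then
\begin{equation}\label{square}
  \int_J p\,|u'|^2\ \geq\ \int_J\Big(F'-\frac{F^2}{p}\Big)|u|^2
  \qquad\mbox{for all } u\in C_0^\infty(J)\,.
\end{equation}
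Indeed, $-\int_J F'|u|^2=2\,\mathrm{Re}\int_J F\bar{u}u'$, so the left side minus
the right side equals $\int_J p\,|u'+Fu/p|^2$.

\begin{proof}[Proof of Theorem~\ref{Thm.Hardy}]
\emph{Across the strip.} Fix~$s$ and define, for $|t|<a$,
$$
  T(t):=\sqrt{E_1}\,\tan\big(\sqrt{E_1}\,t\big)\,,\qquad X(t):=T(t)+\mu t\,.
$$
Since $tX\geq0$, we have $X\,\partial_th_0/h_0=tX\sigma^2/h_0^2\geq2\mu tX$.
Together with $T'=E_1+T^2$, this gives
$$
  \frac{\partial_t(h_0X)}{h_0}-X^2
  \ \geq\ X'-X(X-2\mu t)
  \ =\ (E_1+T^2+\mu)-(T^2-\mu^2t^2)
  \ \geq\ E_1+\mu\,.
$$
Hence~(\ref{square}) with $p=h_0$ and $F=h_0X$ yields
\begin{equation}\label{across}
  \int_{-a}^a h_0\,|\partial_t\psi|^2\,dt
  \ \geq\ \int_{-a}^a(E_1+\mu)\,|\psi|^2\,h_0\,dt\,.
\end{equation}

\emph{Along the strip.} Fix~$t$ and define the Lipschitz functions
$$
  r(s):=\max\{b,|s-s_0|\}\,,\qquad Y(s):=-\delta\,\frac{s-s_0}{r(s)^2}\,.
$$
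We claim that $Y'/h_0\geq\delta/r^2-\mu$ almost everywhere. In the interior
of~$I$ we have $Y'=-\delta/r^2$, and the claim follows from $h_0\geq1$ and
$\mu\geq2\delta/r^2$. Outside~$I$ we have $Y'=\delta/r^2$, and the claim follows
from
$$
  \frac{1}{h_0}\geq\frac{1}{1+a^2\sigma^2}=1-2a^2\mu
  \qquad\mbox{and}\qquad
  \frac{2a^2\delta}{r^2}\leq a^2\min_I\mu\leq1\,.
$$
As $Y^2\leq\delta^2/r^2$, inequality~(\ref{square}) with $p=h_0^{-1}$ and $F=Y$
yields
\begin{equation}\label{along}
  \int_\Real h_0^{-1}|\partial_s\psi|^2\,ds
  \ \geq\ \int_\Real\Big(\frac{\delta-\delta^2}{r^2}-\mu\Big)|\psi|^2\,h_0\,ds\,.
\end{equation}

Integrate~(\ref{across}) in~$s$ and~(\ref{along}) in~$t$, and add. The terms
with~$\mu$ cancel, and~(\ref{Hardy}) follows because $r\leq\rho$.
\end{proof}

\begin{Remark}
In the present language, the substitution in \cite[Lem.~1]{K} corresponds to the
choice $X=T+\partial_th_0/(2h_0)$. It cancels the term $T\,\partial_th_0/h_0$ and
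leaves the potential $\sigma^2(2-t^2\sigma^2)/(4h_0^4)$, which is negative for
$|t\sigma|>\sqrt2$. But the cancelled term is non-negative. Our choice, which is
minus the logarithmic derivative of $e^{-\mu t^2/2}\cos(\sqrt{E_1}\,t)$, makes use
of this sign. That is why no condition on the width appears.
\end{Remark}

\section{Mildly curved strips}\label{Sec.curved}

We now allow a small geodesic curvature. The comparison of forms used below is
that of \cite[Sec.~4]{K}. We include it to show that the bound on
$a\|\sigma\|_\infty$ is not needed here either.

\begin{Theorem}\label{Thm.stability}
Let $s_0$, $\rho$ and~$c$ be as in Theorem~\ref{Thm.Hardy}. Suppose that, for all
$s\in\Real$,
$$
  |k(s)|\leq\frac{\eps_0}{1+s^2}\,,\qquad\mbox{where}\qquad
  \eps_0\leq C:=\min\Big\{\frac{1}{2a}\,,\ \frac{c}{8aE_1(1+|s_0|)^2}\Big\}\,.
$$
Then $-\Delta_D^\Omega\geq E_1$. More precisely,
\begin{equation}\label{Hardy.c}
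  Q[\psi]-E_1\|\psi\|_\Hil^2\ \geq\ \frac{c}{4}\,\|\rho^{-1}\psi\|_{\Hil_0}^2
  \qquad\mbox{for all } \psi\in\Sob(S)\,.
\end{equation}
\end{Theorem}

For asymptotically flat strips, this determines the spectrum.

\begin{Corollary}
If, moreover, $\sigma(s)\to0$ as $|s|\to\infty$, then
$\spec(-\Delta_D^\Omega)=[E_1,\infty)$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{Thm.stability}, it remains to show that $E:=E_1+\xi^2$ lies in the
spectrum for every $\xi\in\Real$. We use the standard Weyl argument for forms, as
in \cite[Sec.~3]{KZ}. Take a non-zero $u\in C_0^\infty((1,2))$ and put
$$
  \psi_n(s,t):=n^{-1/2}\,u(s/n)\,e^{i\xi s}\cos\big(\sqrt{E_1}\,t\big)\,.
$$
This sequence is bounded in $\Sob(S)$, and $\inf_n\|\psi_n\|_\Hil>0$. Furthermore,
$(\partial_s^2+\partial_t^2+E)\psi_n\to0$ in $L^2(S)$, and $h\to1$ uniformly on the
support of~$\psi_n$. Hence $Q(\phi,\psi_n)-E\,(\phi,\psi_n)_\Hil\to0$ uniformly
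for~$\phi$ in bounded subsets of $\Sob(S)$. If~$E$ were in the resolvent set, the
choice $\phi=(-\Delta_D^\Omega-E)^{-1}\psi_n$ would give $\|\psi_n\|_\Hil\to0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.stability}]
Put $\eta(s):=a|k(s)|\leq\frac12$. The numbers $h$ and~$h_0$ are the lengths of the
vectors $(1-tk,t\sigma)$ and $(1,t\sigma)$, so $|h-h_0|\leq\eta\leq\eta h_0$.
Therefore
$$
  (1-\eta)\,h_0\leq h\leq(1+\eta)\,h_0\,,\qquad h^{-1}\geq(1-\eta)\,h_0^{-1}\,.
$$
By~(\ref{across}), the function
$$
  q(s):=\int_{-a}^a\big(h_0^{-1}|\partial_s\psi|^2+h_0|\partial_t\psi|^2
  -E_1h_0|\psi|^2\big)\,dt
$$
is non-negative, and its integral over~$\Real$ is the left side of~(\ref{Hardy}).
Consequently,
\begin{align*}
  Q[\psi]-E_1\|\psi\|_\Hil^2
  &\geq\int_\Real(1-\eta)\,q\,ds-2E_1\int_S\eta\,|\psi|^2\,h_0\,ds\,dt\\
  &\geq\int_S\Big(\frac{c}{2\rho^2}-2E_1\eta\Big)|\psi|^2\,h_0\,ds\,dt\,.
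\end{align*}
Finally, $\rho\leq\sqrt{1+s^2}+|s_0|\leq(1+|s_0|)\sqrt{1+s^2}$. The choice of~$C$
thus gives $2E_1\eta\leq c/(4\rho^2)$, and~(\ref{Hardy.c}) follows.
\end{proof}

\end{document}
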